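\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\CC}{\mathscr C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
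\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Curves of genus two]{Period-index problem for curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, unconditionally, that a locally trivial Brauer class of odd squarefree period on a genus 2 curve over a number field has index equal to its period. Together with the period 2 case, due to Iyer and Parimala, this settles their conjecture for all squarefree periods on genus 2 curves with a zero-cycle of degree one. The geometric input is a congruence: for an odd prime $p$, the moduli space of semistable bundles of rank $p$ and trivial determinant on a genus 2 curve has degree $-1$ modulo $p$. We also obtain the equality of period and index for unramified classes of odd squarefree period on genus 2 curves over fields of characteristic zero and cohomological dimension one.
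\end{abstract}

\maketitle

The \emph{period} of a class $\alpha$ in the Brauer group of a field is its order, and the \emph{index} $\ind(\alpha)$ is the degree of the division algebra representing it. The period divides the index, and the two have the same prime factors. They are equal over function fields of complex surfaces (\cite{DJ}). They are also equal for unramified classes, of period prime to the characteristic, on smooth projective surfaces over finite fields (\cite{Lb}). We are concerned with the analogue of the latter theorem for arithmetic surfaces.

Let $k$ be a number field and $C$ a smooth projective geometrically integral curve over $k$. The index of a class in $\Br(C)$ means its index over $k(C)$. Put
$$\Sha\Br(C)=\ker\Big(\Br(C)\to\prod_\nu \Br(C_{k_\nu})\Big),$$
where $\nu$ runs over the places of $k$. The problem of bounding indices over function fields of curves over totally imaginary number fields reduces to such classes (\cite{LPS}). Iyer and Parimala (\cite{IP}) proposed the following.

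\begin{conj}
Every element of $\Sha\Br(C)$ has index equal to its period.
\end{conj}

For elliptic curves this goes back to Cassels (\cite{Ca}). Lieblich (\cite{Lb3}) related the general case to the Hasse principle for twisted moduli spaces of vector bundles. Iyer and Parimala proved the conjecture for classes of period 2 on genus 2 curves with a zero-cycle of degree one. Their proof rests on the fact that the moduli space of rank 2 bundles with trivial determinant is $\P^3$ (\cite{NR}). For an odd prime $p$, the corresponding space is a singular Fano variety of dimension $p^2-1$, and no such description is available. We prove the conjecture in genus 2 for all these primes.

\begin{theorem}[cf. \ref{per-ind}]
Let $C$ be a smooth projective geometrically integral curve of genus $2$ over a number field. Let $\alpha\in\Sha\Br(C)$ have squarefree period $n$. If $n$ is even, suppose that $C$ has a zero-cycle of degree one. Then $\ind(\alpha)=n$.
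\end{theorem}

The new part is the case of odd $n$. Its proof assumes nothing on the finiteness of Tate--Shafarevich groups or on the Brauer--Manin obstruction. It produces rational points on certain smooth Fano varieties of Picard number one and dimension $p^2-1$, for every odd prime $p$ (cf. \ref{points}).

The following statement takes the place of the isomorphism with $\P^3$.

\begin{theorem}[cf. \ref{degree}]
Let $C$ be a complex curve of genus $2$ and $p$ an odd prime. Let $M$ be the moduli space of semistable bundles on $C$ of rank $p$ and trivial determinant, and $\Theta$ the ample generator of $\Pic M$. Then
$$(\Theta^{p^2-1})\equiv -1 \pmod p.$$
\end{theorem}

The congruence also has a consequence over other fields. For classes of period 2 over $C_1$ fields, the result below is due to Gong (\cite{Go}).

\begin{theorem}[cf. \ref{cd1}]
Let $C$ be a smooth projective geometrically integral curve of genus $2$ over a field of characteristic zero and cohomological dimension at most one. Then every class in $\Br(C)$ of odd squarefree period has index equal to its period.
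\end{theorem}

These results fall short of the full conjecture. We do not prove it in genus at least 3, nor for periods divisible by a square. Over fields of cohomological dimension one, period and index can differ for unramified classes in every genus $g\geq 4$ (cf. \ref{counter}), so the general case needs more arithmetic than is used here.

The use of twisted moduli spaces is due to Lieblich, and the idea of passing through the coarse space of degree zero bundles comes from \cite{IP}. The paper is organized as follows. In \S\ref{twisted-moduli} and \S\ref{theta}, we collect what is needed on twisted sheaves and theta divisors. In \S\ref{sec-degree}, we prove the congruence by a fixed point formula for a subgroup $(\Z/p)^2$ of the Jacobian. It yields closed points of degree prime to $p$ on the twisted moduli space. Such a point comes from a twisted sheaf only when a certain Brauer class vanishes at it. In \S\ref{twisted-theta}, we show that this class vanishes at suitable points of the theta divisors, which exist over every completion of $k$. In \S\ref{lgp}, we approximate these local divisors by a global one. The main theorem follows in \S\ref{number-fields}, and \S\ref{sec-cd1} treats fields of cohomological dimension one.

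Throughout, fields have characteristic zero, $p$ is an odd prime and $N=p^2-1$. Except in (\ref{counter}), $C$ is a smooth projective geometrically integral curve of genus 2, with Jacobian $J$.

\section{Twisted sheaves and moduli spaces}
\label{twisted-moduli}

The material of this section is taken from \cite{Lb} and \cite{Lb2}; see also \cite[\S1]{IP}. Let $k$ be a field, $P\in C(k)$ and $\alpha\in{}_p\Br(C)$.

\subsection{Twisted sheaves}
The Kummer sequence lifts $\alpha$ to $H^2(C,\mu_p)$. The group $H^2(C_{\bar k},\mu_p)\simeq\Z/p$ is generated by the class of $\OO(P)$. We may therefore choose a lift which vanishes over $\bar k$, and we fix a $\mu_p$-gerbe on $C$ representing it. An \emph{$\alpha$-twisted sheaf} is a sheaf on this gerbe on which $\mu_p$ acts with weight $1$. Weight $-1$ gives $(-\alpha)$-twisted sheaves, and weight $0$ gives sheaves on $C$.

If $\LL$ is an invertible twisted sheaf, then $\LL^p$ is a line bundle on $C$, and we put $\deg\LL=\frac1p\deg\LL^p$. This is an integer, since the gerbe is trivial over $\bar k$. The determinant of a twisted bundle of rank $p$ is likewise a line bundle on $C$.

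\begin{prop}[{\cite[\S3.1]{Lb}}]
\label{index}
Let $K$ be an extension of $k$. Then $\ind(\alpha_K)$ divides $r$ if and only if $C_K$ carries a locally free $\alpha$-twisted sheaf of rank $r$.
\end{prop}

\subsection{Moduli spaces}
\label{moduli}
Let $M$ be the moduli space of semistable bundles of rank $p$ and trivial determinant on $C_{\bar k}$. It is a normal projective variety of dimension $N$, and its stable locus $M^s$ is smooth. The group $J[p]$ acts on $M$ by tensor product.

Fix an invertible $\alpha$-twisted sheaf $\NN$ on $C_{\bar k}$ with $\NN^p\simeq\OO$. A twisted bundle $\EE$ is stable or semistable if $\EE\otimes\NN^{-1}$ is so over the algebraic closure. The semistable $\alpha$-twisted bundles of rank $p$ and trivial determinant have a moduli space $M^\alpha$ over $k$. The map $\EE\mapsto\EE\otimes\NN^{-1}$ identifies $M^\alpha_{\bar k}$ with $M$.

Over the stable locus $U\subset M^\alpha$, the moduli stack is a $\mu_p$-gerbe. We write
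$$\gamma\in\Br(U)$$
for its Brauer class. For a field $K$, the group $H^2(K,\mu_p)$ injects into $\Br(K)$. Hence a point $x\in U(K)$ comes from a twisted bundle on $C_K$ if $\gamma(x)=0$.

\begin{lemma}
\label{criterion}
Suppose that $U$ has a closed point $x$ of degree prime to $p$ with $\gamma(x)=0$. Then $\ind(\alpha)$ divides $p$.
\end{lemma}

\begin{proof}
By (\ref{index}), the index of $\alpha_{k(x)}$ divides $p$. So $\ind(\alpha)$ divides $p\,[k(x):k]$. It is also a power of $p$.
\end{proof}

\section{Theta divisors}
\label{theta}

In this section the ground field is algebraically closed. Let $J^1$ be the surface of line bundles of degree $1$ on $C$, and $\vartheta\simeq C$ the curve of effective ones. For $L\in J^1$ and $E\in M$, put
$$\Theta_L=\{E\in M\mid h^0(E\otimes L)\neq0\},\qquad
\theta(E)=\{L\in J^1\mid h^0(E\otimes L)\neq0\}.$$
Let $B=\bigcap_L\Theta_L$ be the set of those $E$ for which $\theta(E)=J^1$.

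\begin{theorem}[\cite{DN}, \cite{BNR}]
\label{DN}
{\rm 1)} The variety $M$ is locally factorial, and $\Pic M$ is freely generated by an ample line bundle $\Theta$. Each $\Theta_L$ is a divisor in $|\Theta|$.

{\rm 2)} For $E\notin B$, the locus $\theta(E)$ with its determinantal structure is a divisor in $|p\vartheta|$. The resulting morphism $\theta:M\setminus B\to|p\vartheta|$ satisfies $\theta^*\OO(1)\simeq\Theta$.
\end{theorem}

By 1), every member of $|\Theta|$ is integral.

\begin{lemma}
\label{codim}
{\rm 1)} Both $M\setminus M^s$ and $B$ have codimension at least $2$ in $M$.

{\rm 2)} There is a dense open set $M^0\subset M^s$ such that, for each $E\in M^0$, only finitely many $L\in J^1$ satisfy $h^0(E\otimes L)\geq2$.
\end{lemma}

\begin{proof}
1) The points $E_1\oplus E_2$ of $M$ with summands of ranks $r$ and $p-r$ form a set of dimension at most
$$(r^2+1)+((p-r)^2+1)-2=p^2-2r(p-r).$$
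Its codimension is at least $2r(p-r)-1\geq 3$. If $B$ contained a divisor, then all the integral divisors $\Theta_L$ would coincide. But $\OO^{\oplus p}$ lies on $\Theta_L$ exactly when $L\in\vartheta$.

2) By semicontinuity and the properness of $J^1$, the stated property is open in any family of bundles. Take $E_0=N_1\oplus\dots\oplus N_p$, where the $N_i$ are distinct line bundles of degree zero with trivial product. We have $h^0(N_i\otimes L)\leq1$, with equality on a translate of $\vartheta$. These $p$ translates are distinct irreducible curves, so $E_0$ has the property. The stack of bundles of rank $p$ and trivial determinant is irreducible. Hence a general stable bundle has the property too.
\end{proof}

\begin{lemma}
\label{general-L}
Let $\Gamma\subset M^s\setminus B$ be an integral projective curve which meets $M^0$. For all $L$ in a dense open subset of $J^1$, the set $\Gamma\cap\Theta_L$ is finite and each of its points $E$ satisfies $h^0(E\otimes L)=1$.
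\end{lemma}

\begin{proof}
Consider the closed set
$$Z=\{(E,L)\in\Gamma\times J^1\mid h^0(E\otimes L)\geq2\}.$$
Its fibre over $E\in\Gamma$ lies in the curve $\theta(E)$, and is finite for all but finitely many $E$. So $\dim Z\leq1$, and the image of $Z$ in the surface $J^1$ is a proper closed subset. Fix $E_1\in\Gamma$. Any $L$ outside this image and outside $\theta(E_1)$ has the required properties.
\end{proof}

\section{The degree of the moduli space}
\label{sec-degree}

In genus 2, the spaces $M$ and $|p\vartheta|$ have the same dimension $N$, and Beauville (\cite{Be}) proved that $\theta$ is generically finite. We compare $M$ with $\P^N$ by means of a finite group acting on both. Fixed loci of tensor product actions were studied by Narasimhan and Ramanan (\cite{NR2}). By the Lefschetz principle we may work over $\C$.

We first recall the mod $p$ form of the fixed point formula of \cite{AB}. Let $A$ be an elementary abelian $p$-group and $\hat A$ its character group, written additively. The first Chern class embeds the polynomial ring $R=\mathrm{Sym}_{\F_p}(\hat A)$ in $H^*(BA,\F_p)$.

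\begin{lemma}
\label{localization}
Let $A$ act with finitely many fixed points on a smooth projective variety $X$ of dimension $d$. Let $H$ be an $A$-linearized line bundle on $X$. For a fixed point $x$, let $w(x)\in\hat A$ be the character of the fibre $H_x$, and $e(x)\in R$ the product of the characters of $T_xX$. Then, in the fraction field of $R$,
$$(H^d)\bmod p=\sum_{x\in X^A}\frac{w(x)^d}{e(x)}.$$
\end{lemma}

\begin{proof}
The restriction $H_A^*(X,\F_p)\to H_A^*(X^A,\F_p)$ becomes an isomorphism after inverting the nonzero elements of $\hat A$ (\cite[Theorem 4.2]{Qu}). Let $i_x$ be the inclusion of $x$. Then $i_x^*i_{x*}(1)=e(x)$, which is a product of nonzero characters because $x$ is isolated. Hence
$$c_1^A(H)^d=\sum_x i_{x*}\big(w(x)^d/e(x)\big),$$
as both sides have the same restriction to $X^A$. Now integrate over $X$.
\end{proof}

Let $a_1,b_1,a_2,b_2$ be standard generators of $\pi=\pi_1(C)$, with the relation $[a_1,b_1][a_2,b_2]=1$. By \cite{NS}, the points of $M$ are the conjugacy classes of homomorphisms $\rho:\pi\to SU(p)$. The group $J[p]=\Hom(\pi,\mu_p)$ acts on them by multiplication. From now on
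$$A=\{\eta\in J[p]\mid \eta(b_1)=\eta(b_2)=1\}\simeq(\Z/p)^2.$$

\begin{prop}
\label{fixed}
The group $A$ has exactly $(p-1)p^2$ fixed points on $M$, and they are all stable. The tangent space at each of them is the sum of the $N$ nontrivial characters of $A$, each occurring once.
\end{prop}

\begin{proof}
Let $\rho$ be a fixed point. For each $\eta\in A$ there is $u_\eta\in GL_p(\C)$ with
$$\rho(g)u_\eta\rho(g)^{-1}=\eta(g)u_\eta\qquad(g\in\pi).$$
These $p^2$ matrices are eigenvectors for distinct characters of $\pi$, so they form a basis of $M_p(\C)$. Thus
\begin{equation}
\End(\rho)\simeq\bigoplus_{\eta\in A}\eta. \tag{$\star$}
\end{equation}
In particular $\rho$ is irreducible, and the associated bundle $E$ is stable.

By $(\star)$, the matrix $\rho(g)$ is scalar whenever every $\eta\in A$ is trivial on $g$. Put $X=\rho(a_1)$ and $Y=\rho(a_2)$. Then $\rho(b_1)$, $\rho(b_2)$, $Y^p$ and $\zeta=XYX^{-1}Y^{-1}$ are scalars, necessarily in $\mu_p$. Irreducibility gives $\zeta\neq1$. Let $v$ be an eigenvector of $X$ with eigenvalue $\lambda$. Then $Y^jv$ has eigenvalue $\lambda\zeta^j$, so $v,Yv,\dots,Y^{p-1}v$ is a basis. As $p$ is odd, the conditions $\det X=\det Y=1$ say that $\lambda^p=1$ and $Y^p=1$. We may therefore choose $v$ with $\lambda=1$, and the pair $(X,Y)$ is determined by $\zeta$ up to conjugation.

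Conversely, each triple
$$(\zeta,\rho(b_1),\rho(b_2))\in(\mu_p\setminus\{1\})\times\mu_p\times\mu_p$$
defines a representation in this way. Its class is fixed by $A$, as one sees by conjugating with $X$ and $Y$. Distinct triples give distinct classes. This gives the number of fixed points.

By $(\star)$, the tangent space at $E$ is
$$H^1(C,\End_0E)=\bigoplus_{\eta\in A\setminus\{1\}}H^1(C,\eta),$$
where $\eta$ is now viewed as a nontrivial line bundle of degree zero. Each summand has dimension one, because the genus is 2. An element $a\in A$ acts on the tangent space through conjugation by the isomorphism between $E\otimes a$ and $E$ given by $u_a$. On the summand indexed by $\eta$, this is the scalar $(u_au_\eta u_a^{-1}u_\eta^{-1})^{\pm1}$, with a fixed sign. The commutator pairing so obtained on $A$ is nondegenerate, since the $u_\eta$ form a basis of $M_p(\C)$. So each nontrivial character occurs once.
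\end{proof}

\begin{prop}
\label{weights}
The line bundle $\Theta$ has an $A$-linearization for which each character of $A$ occurs as the fibre at exactly $p-1$ fixed points.
\end{prop}

\begin{proof}
Let $\mathscr G$ be the theta group of $\OO(p\vartheta)$. It is a central extension of $J[p]$ by $\C^*$, whose commutator pairing $\langle\ ,\ \rangle$ is nondegenerate (\cite[\S23]{Mu}). It acts on $H^0(J^1,\OO(p\vartheta))$, with $\C^*$ acting by scalars, and this lifts the translation action of $J[p]$ on $|p\vartheta|$.

The morphism $\theta$ intertwines tensor product with translation. So $\mathscr G$ acts on $\Theta\simeq\theta^*\OO(1)$ over $M\setminus B$. By (\ref{codim}) and normality, this action extends over $M$. It lifts the action of $J[p]$, and $\C^*$ acts on each fibre by a faithful character.

The inverse image of $A$ in $\mathscr G$ acts on the fibre at any fixed point by a character which is faithful on $\C^*$. It is therefore commutative, and the extension splits over $A$. A splitting gives a linearization. If $x$ is a fixed point and $g\in J[p]$, then $gx$ is a fixed point, and a lift of $g$ carries the fibre at $x$ to the fibre at $gx$. Hence
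$$w(gx)=w(x)\pm\langle\ \cdot\ ,g\rangle|_A,$$
with a fixed sign. By nondegeneracy, $w$ maps each $J[p]$-orbit in $M^A$ onto $\hat A$. Such an orbit has at most $[J[p]:A]=p^2$ elements, so $w$ is bijective on it. By (\ref{fixed}), there are $p-1$ orbits.
\end{proof}

\begin{theorem}
\label{degree}
We have $(\Theta^N)\equiv-1\pmod p$.
\end{theorem}

\begin{proof}
Let $D\in R$ be the product of the nonzero elements of $\hat A$. Choose a projective $A$-equivariant resolution of $M$ which is an isomorphism over $M^s$. By (\ref{fixed}), it has the same fixed points as $M$. Applying (\ref{localization}) to the pull-back of $\Theta$ and using (\ref{fixed}) and (\ref{weights}), we get
$$(\Theta^N)\bmod p=(p-1)\sum_{\chi\in\hat A}\frac{\chi^N}{D}.$$

Now let $A$ act on the projective space $\P^N$ of its regular representation. There are $p^2$ fixed points, and each character occurs once as a fibre of $\OO(1)$. Every tangent space is again the sum of the nontrivial characters. Since $\OO(1)$ has degree one, (\ref{localization}) gives $\sum_\chi\chi^N/D=1$.
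\end{proof}

\begin{remark}
For $p=3$, the map $\theta$ is a double cover of $\P^8$ (cf. \cite{Be}), in agreement with (\ref{degree}). In rank 4 the theta map has degree 30 (\cite{Pa}), which is not prime to the rank.
\end{remark}

\section{Twisted theta divisors}
\label{twisted-theta}

We return to the notation of \S\ref{twisted-moduli}. As the ample generator of $\Pic M^\alpha_{\bar k}$, the class of $\Theta$ is Galois invariant. Let $\delta\in\Br(k)$ be its image in the exact sequence
$$0\to\Pic M^\alpha\to(\Pic M^\alpha_{\bar k})^{\Gal(\bar k/k)}\to\Br(k).$$
The class $\delta$ is compatible with field extensions. If $\delta=0$, then $\Theta$ descends to a line bundle on $M^\alpha$, which we denote by the same letter.

\begin{lemma}
\label{split}
Let $K$ be an extension of $k$ with $\alpha_K=0$.

{\rm 1)} There is an invertible $(-\alpha)$-twisted sheaf of degree $1$ on $C_K$.

{\rm 2)} For each such sheaf $\LL$, the condition $h^0(\EE\otimes\LL)\neq0$ defines a Cartier divisor $\Theta_\LL$ on $M^\alpha_K$ whose geometric class is $\Theta$. In particular $\delta_K=0$.

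{\rm 3)} Let $x$ be a closed point of $U_K$, represented over $\bar K$ by $\EE$. If $h^0(\EE\otimes\LL)=1$, then $\gamma(x)=0$.
\end{lemma}

\begin{proof}
1) By (\ref{index}), there is an invertible $\alpha$-twisted sheaf on $C_K$. Its degree is an integer, so we may tensor its inverse by a suitable power of $\OO(P)$.

2) Over $\bar K$, the locus is the integral Cartier divisor $\Theta_L$ with $L=\LL\otimes\NN$. It is stable under $\Gal(\bar K/K)$ because $\LL$ is defined over $K$. So it descends to $K$.

3) The fibre of the moduli stack at $x$ is a $\mu_p$-gerbe over $K(x)$. The spaces $H^0(\EE\otimes\LL)$ form an invertible sheaf of weight one on this gerbe. Hence its Brauer class is zero.
\end{proof}

\begin{defin}
Let $\Gamma$ be a smooth projective geometrically integral curve and $\beta\in\Br(\Gamma)$. A nonzero section $s$ of a line bundle on $\Gamma$ \emph{splits} $\beta$ if $\beta(x)=0$ at every closed point $x$ where $s$ vanishes.
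\end{defin}

\begin{prop}
\label{curve}
Suppose $\delta=0$. Then there is a smooth projective geometrically integral curve $\Gamma\subset U$ over $k$ with the following properties.

{\rm 1)} The degree of $\Theta|_\Gamma$ is prime to $p$.

{\rm 2)} For every local field $K\supset k$ with $\alpha_K=0$, some section of $\Theta|_{\Gamma_K}$ splits $\gamma$.
\end{prop}

\begin{proof}
Choose $m$ prime to $p$ such that $\Theta^{\otimes m}$ is very ample. Let $\Gamma$ be the intersection of $N-1$ general members of $|\Theta^{\otimes m}|$ defined over $k$. By (\ref{codim}), $\Gamma_{\bar k}$ lies in $M^s\setminus B$ and meets $M^0$. By Bertini's theorem it is smooth and connected. The degree of $\Theta|_\Gamma$ is $m^{N-1}(\Theta^N)$, which is prime to $p$ by (\ref{degree}).

Let $K$ be as in 2), and let $\LL$ be as in (\ref{split}). Since $C$ has a rational point, every point of $J(K)$ is a line bundle on $C_K$. Since $K$ is a local field, $J(K)$ is Zariski dense in $J$. After tensoring $\LL$ by a point of $J(K)$, we may thus assume that $\LL\otimes\NN$ lies in the open set of (\ref{general-L}).

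The divisor $\Theta_\LL$ is the zero locus of a section of $\Theta$ over $K$. By (\ref{general-L}), this section is nonzero on $\Gamma_K$, and $h^0(\EE\otimes\LL)=1$ at each of its zeros on $\Gamma_K$. By part 3) of (\ref{split}), its restriction to $\Gamma_K$ splits $\gamma$.
\end{proof}

\section{Local global principle for divisors on a curve}
\label{lgp}

\begin{prop}
\label{divisors}
Let $\Gamma$ be a smooth projective geometrically integral curve over a number field $k$. Let $\beta\in\Br(\Gamma)$ and let $H$ be a line bundle on $\Gamma$. Suppose that, for every place $\nu$, some section of $H$ over $k_\nu$ splits $\beta$. Then some section of $H$ over $k$ splits $\beta$.
\end{prop}

\begin{proof}
Put $V=H^0(\Gamma,H)$. Let $\Omega_\nu\subset (V\otimes k_\nu)\setminus\{0\}$ be the set of sections which split $\beta$. By hypothesis it is not empty.

We claim that $\Omega_\nu$ is open. Otherwise there is a sequence of nonzero sections $s_j\notin\Omega_\nu$ converging to some $s\in\Omega_\nu$. Each $s_j$ has a zero, of degree at most $\deg H$, at which $\beta$ is nonzero. The field $k_\nu$ has only finitely many extensions of bounded degree. Passing to a subsequence, we obtain a single finite extension $K/k_\nu$ and points $x_j\in\Gamma(K)$ with $s_j(x_j)=0$ and $\beta(x_j)\neq0$.

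As $\Gamma(K)$ is compact, we may assume that the $x_j$ converge to a point $x$. Then $s(x)=0$, so $\beta(x)=0$ in $\Br(K)$. But evaluation of $\beta$ is locally constant on $\Gamma(K)$ (\cite[\S10.5]{CTSk}). This contradiction proves the claim.

Let $S$ be a finite set of places, containing the archimedean ones, such that $\beta$ extends to a smooth projective model of $\Gamma$ over the ring of $S$-integers. The valuation ring of a nonarchimedean local field has trivial Brauer group. So, for $\nu\notin S$, the class $\beta$ vanishes at every closed point of $\Gamma_{k_\nu}$.

By weak approximation, there is $s\in V$ lying in $\Omega_\nu$ for all $\nu\in S$. Let $x$ be a closed point at which $s$ vanishes. The completions of $k(x)$ above $\nu$ are the residue fields of the points of $\Gamma_{k_\nu}$ above $x$. Hence $\beta(x)$ vanishes in every completion of $k(x)$. By the Albert--Brauer--Hasse--Noether theorem, $\beta(x)=0$.
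\end{proof}

\section{Period and index for genus 2 curves over number fields}
\label{number-fields}

In this section $k$ is a number field.

\begin{theorem}
\label{mainthm}
Let $p$ be an odd prime and $\alpha\in{}_p\Sha\Br(C)$. Then $\ind(\alpha)$ divides $p$.
\end{theorem}

\begin{proof}
A canonical divisor gives a point of $C$ over an extension of degree at most 2. Over this extension $\alpha$ remains locally trivial and, $p$ being odd, keeps its index. So we may assume $C(k)\neq\emptyset$.

By (\ref{split}), the class $\delta\in\Br(k)$ vanishes at every place. Hence $\delta=0$. Let $\Gamma\subset U$ be the curve given by (\ref{curve}). For every place $\nu$, some section of $\Theta|_\Gamma$ over $k_\nu$ splits $\gamma$. By (\ref{divisors}), some section over $k$ splits $\gamma$. Its divisor has degree prime to $p$, so it contains a closed point $x$ of degree prime to $p$. We have $\gamma(x)=0$, and (\ref{criterion}) applies.
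\end{proof}

\begin{cor}
\label{per-ind}
Let $\alpha\in\Sha\Br(C)$ have squarefree period $n$. If $n$ is even, suppose that $C$ has a zero-cycle of degree one. Then $\ind(\alpha)=n$.
\end{cor}

\begin{proof}
The primary components of $\alpha$ lie in $\Sha\Br(C)$, and $\ind(\alpha)$ is the product of their indices. The odd components are covered by (\ref{mainthm}). By \cite[\S5]{IP}, every element of ${}_2\Sha\Br(C)$ has index dividing 2 when $C$ has a zero-cycle of degree one.
\end{proof}

\begin{cor}
Let $\CC$ be a regular proper model of $C$ over the ring of integers of $k$. Every class in $\Br(\CC)$ of odd squarefree period has index equal to its period.
\end{cor}

\begin{proof}
At a finite place $\nu$, the Brauer group of $\CC$ over the valuation ring of $k_\nu$ is zero, by a theorem of Grothendieck (cf. \cite[\S10.3]{CTSk}). At an archimedean place, $\Br(C_{k_\nu})$ is killed by 2. So the class lies in $\Sha\Br(C)$.
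\end{proof}

The moduli space of stable bundles of rank $p$ with a fixed determinant of degree prime to $p$ is a smooth Fano variety of dimension $N$ and Picard number one. Its twists by locally trivial classes have rational points, as \cite[\S5]{IP} shows in rank 2.

\begin{cor}
\label{points}
Let $P\in C(k)$, and let $\alpha\in\Sha\Br(C)$ have period $p$, with a lift chosen as in \S\ref{twisted-moduli}. Let $L$ be a line bundle on $C$ of degree prime to $p$. Then the moduli space of stable $\alpha$-twisted bundles of rank $p$ and determinant $L$ has a $k$-rational point.
\end{cor}

\begin{proof}
By (\ref{mainthm}) and (\ref{index}), there is an $\alpha$-twisted bundle $\EE$ of rank $p$ on $C$. After tensoring it by a large power of $\OO(P)$, we have $\det\EE\simeq L(D)$ with $D$ effective. Since $\alpha$ is locally trivial, it vanishes at every closed point of $C$. So, at any closed point, the fibre of a twisted bundle has a twisted quotient of rank one. Successive elementary transformations along $D$ give a twisted bundle with determinant $L$.

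This bundle has no nonzero subsheaf of smaller rank over $k$, because $\ind(\alpha)=p$. As the Harder--Narasimhan filtration is defined over $k$, the bundle is semistable. Its rank and degree are coprime, so it is stable.
\end{proof}

\section{Curves over fields of cohomological dimension one}
\label{sec-cd1}

\begin{theorem}
\label{cd1}
Let $k$ have cohomological dimension at most one. Every $\alpha\in\Br(C)$ of odd squarefree period has index equal to its period.
\end{theorem}

\begin{proof}
As before, we may assume that the period is an odd prime $p$ and that $C(k)\neq\emptyset$. All finite extensions of $k$ have trivial Brauer group. So $\delta=0$, and $\gamma$ vanishes at every closed point of $U$. By part 1) of (\ref{curve}), some closed point of $U$ has degree prime to $p$. We conclude by (\ref{criterion}).
\end{proof}

An example of Colliot-Th\'el\`ene and Madore shows that, over these fields, the equality for prime periods does not extend to curves of arbitrary genus.

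\begin{prop}
\label{counter}
For each $g\geq4$, there are a field $k$ of cohomological dimension one, a hyperelliptic curve $C/k$ of genus $g$ with a rational point, and a class in $\Br(C)$ of period $2$ and index $4$.
\end{prop}

\begin{proof}
By \cite[Th\'eor\`eme 1.2]{CTM}, there are a field $F$ of characteristic zero and cohomological dimension one, and a smooth intersection $Q_1=Q_2=0$ of two quadrics in $\P^4_F$ without rational points. We may take $Q_1$ nondegenerate. The form $q=tQ_1-Q_2$ is anisotropic over $F(t)$, by the Amer--Brumer theorem (\cite[Th\'eor\`eme 1]{Br}). Let $\Delta=\det q$, and let $\beta\in{}_2\Br(F(t))$ be the class of the even Clifford algebra of $q$. It is unramified on $\P^1$ away from the five zeros of $\Delta$.

We claim that $\ind(\beta)=4$; we refer to \cite{La} for the facts on quadratic forms used here. If the index is smaller, then the Albert form $q\perp\langle-\Delta\rangle$ is isotropic. So $q\simeq\langle\Delta\rangle\perp q'$, with $q'$ similar to a 2-fold Pfister form. Milnor's exact sequence gives $I^3F(t)=0$, so $q'$ represents every element of $F(t)^*$. Then $q$ is isotropic, a contradiction.

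Let $k=\bigcup_nF((s^{1/n}))$, which has the same absolute Galois group as $F$. Choose a monic separable polynomial $f\in F[t]$ of degree $g+1$ divisible by $\Delta$. The curve
$$C:\quad y^2=f(t)\,(f(t)-s)$$
has genus $g$ and rational points at infinity. It is ramified over the zeros of $\Delta$, so the pull-back of $\beta$ lies in $\Br(C)$. Finally, $f^2(1-s/f)$ is a square in $\Omega=\bigcup_nF(t)((s^{1/n}))$. Hence $k(C)$ embeds in $\Omega$ over $F(t)$. A division algebra over $F(t)$ remains one over $\Omega$, so $\beta$ has index 4 over $k(C)$.
\end{proof}

\end{document}
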